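# ReLU Network Synthesis from a Parameter Multiset: Three Neurons, Real Inputs, and Constant Gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myrisiotis proved that it is $\Sigma_2^{\mathsf P}$-complete to decide whether a given multiset of numbers can be arranged into a four-neuron ReLU network computing a given Boolean function. We determine the exact neuron threshold. The problem is $\Sigma_2^{\mathsf P}$-complete for three neurons and for every larger bound, and it lies in $\mathsf P^{\mathsf{NP}}$ for two. We also settle three of the four open problems of that paper. Exact synthesis on all real inputs is $\Sigma_2^{\mathsf P}$-complete, clipped-risk synthesis is complete for promise-$\mathsf{MA}$, and Gaussian synthesis with fixed risk thresholds is $\Sigma_2^{\mathsf P}$-complete.

## 1. Introduction

### The model

We use the model of Myrisiotis [1]. Write $\rho(t)=\max\{0,t\}$. A *network* is a directed acyclic graph without parallel edges, whose vertices are inputs and *neurons*. One neuron is the output, and it computes an affine function of its predecessors. Every other neuron is *hidden* and applies $\rho$ to such a function. Each neuron has a path to the output, and has an incoming edge or a bias.

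An *inventory* $W$ is a multiset of rationals written in binary. Every edge weight and every bias that is present consumes one entry of $W$. Under the *at-most-once* rule, entries may be left over. Under the *exactly-once* rule, they may not. The *cap* bounds the number of neurons, including the output. A network built from $W$ has at most $|W|$ neurons.

*Boolean synthesis* asks whether some network built from $W$ within the cap equals a given Boolean circuit on $\{0,1\}^d$. *Full-space synthesis* asks the same for a given rational ReLU network $T$, with equality on $\mathbb R^d$. The parameters of $T$ need not come from $W$.

### Previous results

The best known results for these problems are those of [1].

- Boolean synthesis is $\Sigma_2^{\mathsf P}$-complete at cap four, under both rules, even for monotone threshold targets [1, Theorem 1.1]. At caps two and three it was known only to be $\mathsf{coNP}$-hard and in $\Sigma_2^{\mathsf P}$.
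- Full-space synthesis is in $\mathsf{DP}$ for each fixed cap. With the cap in the input, it was known only to be $\mathsf{DP}$-hard and in $\Sigma_2^{\mathsf P}$. Its classification is Open Problem 1 of [1].
- Several risk versions are $\mathsf{NP}^{\mathsf{PP}}$-complete, by reductions that need exponentially small gaps or exponentially large thresholds. Open Problems 2 and 4 of [1] ask what happens without these features.

Related recent work treats neuron minimization with free weights [2] and Boolean formula minimization [3]. Neither involves an inventory.

### New results

All results hold under both inventory rules. All reductions are deterministic polynomial-time many-one reductions.

**Theorem 1.**

(a) *Boolean synthesis is $\Sigma_2^{\mathsf P}$-complete for every fixed cap at least three. More strongly, it is $\Sigma_2^{\mathsf P}$-hard to distinguish the following two cases:*

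- *a three-neuron network using $W$ exactly once computes the target;*
- *no network of any size using $W$ at most once computes the target.*

*This holds for monotone threshold targets and integer inventories with only three positive entries.*

(b) *For cap at most two, Boolean synthesis is in $\mathsf P^{\mathsf{NP}}$.*

Thus three is the least cap giving $\Sigma_2^{\mathsf P}$-hardness, unless the polynomial hierarchy collapses to $\mathsf P^{\mathsf{NP}}$.

In the next theorem, the target $T$ is a rational ReLU network and the cap is part of the input. A promise problem is in $\Sigma_2^{\mathsf P}$ if some $\Sigma_2^{\mathsf P}$ language separates its yes-instances from its no-instances.

**Theorem 2.**

(a) *Full-space synthesis is $\Sigma_2^{\mathsf P}$-complete.*

(b) *Define the clipped risk as $\mathbb E\min\{1,(N-T)^2\}$ under uniform Boolean inputs. Given $\tau$ and $\delta$, with $\lceil1/\delta\rceil$ in unary, it is promise-$\mathsf{MA}$-complete to decide whether some candidate has clipped risk at most $\tau$ or every candidate has clipped risk at least $\tau+\delta$. Hardness holds for $\tau=0$ and $\delta=1/8$.*

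(c) *Define the Gaussian risk as $\mathbb E(N-T)^2$ under standard Gaussian inputs. For any fixed rationals $0\le\tau<\tau'$, it is $\Sigma_2^{\mathsf P}$-complete to decide whether some candidate has risk at most $\tau$ or every candidate has risk at least $\tau'$.*

Parts (a), (b) and (c) settle Open Problems 1, 2 and 4 of [1]. The last of these is the case $\tau=1$, $\tau'=5/4$. We do not address Open Problem 3, on the decidability of exact Gaussian risk comparison.

### Methods and credit

From [1] we take the encoding of a subset-sum blocker as a perturbation of a threshold function, the use of anchor and reference coordinates, and the mixed-difference obstruction to a single ReLU. The new idea for Theorem 1(a) is to make positive parameters scarce. On Boolean inputs, a neuron that is ever positive needs a positive parameter. Three positive entries therefore determine the architecture, whatever the cap.

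For Theorem 2 we expand network values over paths and separate the terms by scale, as [1] does for four neurons. The new ingredient is a construction that does this at arbitrary depth with polynomially many bits. It forces every sufficiently accurate candidate to contain a prescribed verifier circuit, while leaving the verifier's witness free.

Notation is local to each section, except that Section 5 uses that of Section 4. We write $[E]$ for the indicator of a condition $E$.

## 2. Three neurons: proof of Theorem 1(a)

Membership in $\Sigma_2^{\mathsf P}$ holds by guessing a network and checking all inputs [1, Theorem 4.2].

We reduce from the following problem, which is $\Sigma_2^{\mathsf P}$-complete by Grüne and Wulf [4]; see also [1, Lemma 4.5]. The input consists of positive integers $\beta_1,\dots,\beta_n,t,p$. The question is whether there is a *blocker*: a set $H\subseteq\{1,\dots,n\}$ with $|H|\le p$ that meets every $J$ with $\sum_{j\in J}\beta_j=t$.

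Put $\sigma=\sum_j\beta_j$. We may assume $t<\sigma$, since the other instances are trivially yes-instances.

### 2.1 The construction

Let $Q=18\sigma$. We use a set $I$ of coordinates, each with a *size* $b_j$ and an *offset* $\delta_j$.

| Coordinates | Size | Offset |
|---|---|---|
| one *item* for each $\beta_j$ | $6\beta_j$ | $0$ |
| one *anchor* | $Q-6t$ | $0$ |
| one *control* | $Q-6\sigma$ | $-p$ |
| five *rulers* for each power $3^i<Q$, $i\ge0$ | $3^i$ | $p+1$ |

All sizes are at most $Q-3$. Distinct sizes differ by at least two, since every size other than $1$ is a multiple of three. Coordinates of equal size belong to the same row of the table. Base-three expansion gives the following property.

**(R)** Every integer in $[0,Q)$ is the total size of a set of rulers avoiding any three prescribed coordinates.

Define
$$F=2(p+1)|I|,\qquad P=FQ,\qquad \lambda_j=Fb_j+\delta_j,\qquad f(x)=[\lambda\cdot x\ge P].$$
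The inventory $W$ consists of:

- the positive entries $1$, $P$ and $P+1$;
- two copies of $-1$;
- two copies of $-\lambda_j$ for each $j\in I$;
- two copies of $-(\lambda_j+1)$ for each item $j$.

Every negative entry is an integer of magnitude between $1$ and $P-2$.

The target has $2n$ further inputs $y_1,\dots,y_{2n}$, which will absorb unused entries. It is the monotone threshold function
$$C(x,y)=\Big[\lambda\cdot x+P\sum_l y_l\ge P\Big]=f(x)\vee y_1\vee\dots\vee y_{2n}.$$
The inventory and a circuit for $C$ are computable in polynomial time.

For a set $H$ of items, put $U_H(x)=\lambda\cdot x+\sum_{j\in H}x_j$.

**Lemma 3.** *We have $f=[U_H>P]$ on $\{0,1\}^I$ if and only if $H$ is a blocker.*

*Proof.* By the choice of $F$, both functions are $1$ when $b\cdot x>Q$, and both are $0$ when $b\cdot x<Q$.

Suppose $b\cdot x=Q$. If $x$ selects a ruler, then $\lambda\cdot x\ge P+1$, and both functions are $1$. Otherwise $x$ selects exactly one of the anchor and the control.

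If it selects the control, it selects all items. Then $f(x)=0$ and $U_H(x)=P-p+|H|$. Agreement at this point means $|H|\le p$.

If it selects the anchor, its items form a set $J$ with $\sum_{j\in J}\beta_j=t$. Then $f(x)=1$ and $U_H(x)=P+|H\cap J|$. Agreement at this point means that $H$ meets $J$. ∎

Given a blocker $H$, take the three-neuron network
$$h=\rho(P-U_H(x)),\qquad g=\rho\Big(P+1-U_H(x)-h-\sum_l\mu_ly_l\Big),\qquad N=1-g.$$
Here $-\mu_1,\dots,-\mu_{2n}$ are the entries not used elsewhere, two for each item. Thus $W$ is used exactly once.

We have $P+1-U_H-h=\min\{1,P+1-U_H\}$. If $y\ne0$, it follows that $g=0$ and $N=1$. If $y=0$, then $N=[U_H>P]=f$. Hence $N=C$.

### 2.2 The architecture is forced

Let $\mathrm{Top}\subseteq\{0,1\}^I$ consist of the all-ones vector $\mathbf 1$ and the vectors $\mathbf 1-e_j$. It affinely spans $\mathbb R^I$. The rulers have total size at least $2Q$, so $f=1$ on $\mathrm{Top}$. Also $f(0)=f(e_j)=0$ for every $j$.

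A *facet* is a subcube obtained by fixing one coordinate.

**Lemma 4.** *On no facet does $f$ equal $A+\gamma\rho(\ell)$ with $A,\ell$ affine and $\gamma\in\mathbb R$.*

*Proof.* Choose two free rulers $i,i'$ of size one. By (R), we can set the other free coordinates so that the total size outside $\{i,i'\}$ is $Q-1$. We can also make it $Q-2$. As a function of $(x_i,x_{i'})$, $f$ is then OR or AND, respectively. So the mixed difference $f(1,1)-f(1,0)-f(0,1)+f(0,0)$ in this pair takes both signs.

For $A+\gamma\rho(\ell)$, convexity of $\rho$ shows that this mixed difference is always zero or of the sign of $\gamma\ell_i\ell_{i'}$. Here $\ell_i,\ell_{i'}$ are the corresponding coefficients of $\ell$. ∎

**Lemma 5.** *Suppose a network of any size computes $C$ using $W$ at most once. Then $f=[U>P]$ for a linear form $U$ in which each coefficient is $0$, some $\lambda_k$, or $\lambda_k+1$ for an item $k$.*

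*Proof.* Set $y=0$, delete the edges from $y$, and delete all hidden neurons that vanish on the whole cube $\{0,1\}^I$. The output $N$ now computes $f$.

Every remaining hidden neuron needs a positive incoming weight or bias, and so does the output. Thus at most two hidden neurons remain. By Lemma 4, exactly two remain. Call them $h,g$ in topological order. Each of $h,g,N$ has exactly one positive parameter. Call these $\pi_h,\pi_g,\pi_N$, so that $\{\pi_h,\pi_g,\pi_N\}=\{1,P,P+1\}$.

Lemma 4 also shows that $g$ has an edge to the output, that $g$ vanishes on no facet, and that $h$ is affine on no facet.

*No positive parameter lies on an input edge.* If one lay on an edge from $x_j$, then on the facet $x_j=0$ we would have $h=0$, or $g=0$, or $N\le0$. The first two were just excluded. The third contradicts $f(\mathbf 1-e_j)=1$.

*The first neuron.* It follows that $h=\rho(\pi_h-U)$, where $U$ is linear with nonnegative integer coefficients. If $h(\mathbf 1-e_j)>0$, then $h$ is affine on the facet $x_j=0$, which is impossible. Hence $h=0$ on $\mathrm{Top}$, and in particular $U\ne0$. If $\pi_h=1$, then $h$ vanishes on some facet $x_j=1$. Therefore $\pi_h\ge P$.

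Write $-V(x)$ and $-A(x)$ for the contributions of the input edges to $g$ and to $N$. Both $V$ and $A$ are linear with nonnegative integer coefficients.

*The parameter $\pi_N$ is the output bias.* It is not on the edge from $h$, because $N=1$ and $h=0$ on $\mathrm{Top}$. Suppose it is on the edge from $g$. Then $g>0$ on $\mathrm{Top}$, so $\pi_g$ is the bias of $g$. Let $-A_0$ be the output bias, where $0\le A_0\le P-2$. The affine identity
$$\pi_N(\pi_g-V)-A-A_0=1$$
holds on $\mathrm{Top}$, hence everywhere. At the origin it gives $\pi_N\pi_g\le P-1$, a contradiction. Thus
$$N=\pi_N-A-\gamma_hh-\gamma_gg,\qquad \gamma_h\ge0,\quad 1\le\gamma_g\le P-2.$$

*The parameter $\pi_g$ is the bias of $g$.* Otherwise it is on the edge from $h$, so $g=0$ on $\mathrm{Top}$. Then $\pi_N-A=1$ on $\mathrm{Top}$, which forces $\pi_N=1$. But now $g(0)\ge\pi_g\pi_h-(P-2)>1$, giving $N(0)<0$. Thus
$$g=\rho(\pi_g-V-\varepsilon h)$$
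for an integer $\varepsilon\ge0$.

*We have $\pi_N=1$.* Otherwise $\pi_g=1$. Then $V=0$, since $g$ vanishes on no facet, and so $g=1$ on $\mathrm{Top}$. The identity $\pi_N-A-\gamma_g=1$ on $\mathrm{Top}$ gives $\gamma_g\ge P-1$, a contradiction.

*The remaining parameters.* From $N(\mathbf 1)=1$ we get $A=0$. From $N(0)=0$ we get $\gamma_h\pi_h+\gamma_gg(0)=1$, so $\gamma_h=0$, $\gamma_g=1$ and $\pi_g-\varepsilon\pi_h=1$. Hence $\varepsilon=1$, $\pi_h=P$ and $\pi_g=P+1$. Finally, $N(e_j)=0$ gives
$$P+1-V_j-(P-U_j)=1,$$
so $V=U$. Therefore
$$f=1-\rho\big(P+1-U-\rho(P-U)\big)=[U>P].$$
The two copies of $-1$ are used on the edges $h\to g$ and $g\to N$. So the coefficients of $U$ are as claimed. ∎

### 2.3 The weights are forced

Let $U$ be as in Lemma 5. Assign the *level* $b_k$ to the value $\lambda_k$, and also to $\lambda_k+1$ when $k$ is an item. Values of the same level differ by at most one, and values of higher level are larger. We identify sets of coordinates with their indicator vectors.

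For any $j$, choose a set $R$ of rulers avoiding $j$, of total size $Q-b_j$. Then $f(R)=0$ and $f(R\cup\{j\})=1$. Hence $U_j>0$, so $U_j$ has a level.

Suppose $b_j>b_k$. Choose a size-one ruler $i\notin\{j,k\}$. Choose a set $R$ of rulers avoiding $i,j,k$, of total size $Q-b_j$. Then $f(R\cup\{j\})=1$. Since $b_j\ge b_k+2$, we also have $f(R\cup\{k,i\})=0$. Therefore
$$U_j\ge U_k+U_i+1\ge U_k+2,$$
and $U_j$ has strictly higher level than $U_k$.

Now choose any one coordinate of each size. The map sending $b_j$ to the level of $U_j$ is a strictly increasing map from the finite set of sizes to itself. It is therefore the identity. Since the choice was arbitrary, every $U_j$ has level $b_j$.

Thus $U=U_H$ for a set $H$ of items, and $H$ is a blocker by Lemma 3. This proves Theorem 1(a). ∎

## 3. Two neurons: proof of Theorem 1(b)

A network with at most two neurons computes a function $A+\gamma\rho(\ell)$. This equals $\max\{A,B\}$ or $\min\{A,B\}$, where $B=A+\gamma\ell$ is affine.

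If $\max\{A,B\}$ is Boolean-valued on the cube, then $A,B\le1$ there. Each of the sets $\{A=1\}$ and $\{B=1\}$ is therefore empty or a subcube. The minimum is symmetric. So in a yes-instance with target $C$, one of $C^{-1}(1)$ and $C^{-1}(0)$ is a union of at most two subcubes.

Using an $\mathsf{NP}$ oracle, build a decision tree for $C$ as follows. At each node, branch on a variable on which the current restriction depends. Stop when there is no such variable.

For a union of at most $j$ subcubes in dimension $d$, this tree has at most $(d+1)^j$ leaves. Indeed, the branching variable is fixed in one of the subcubes, and that subcube disappears in one child. Induction gives the bound $d^j+d^{j-1}\le(d+1)^j$. We therefore reject as soon as the tree has more than $(d+1)^2$ leaves.

Given the tree, a candidate can be checked in polynomial time. On a leaf subcube with label $v$, we have $\max\{A,B\}\equiv v$ exactly when two conditions hold:

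- $A,B\le v$ throughout the leaf;
- the sets $\{A=v\}$ and $\{B=v\}$ cover the leaf.

The first condition is checked by maximizing coordinatewise. When it holds, each of the two sets is empty or an explicit subcube, so the second is checked by inclusion–exclusion. The minimum is again symmetric.

One final $\mathsf{NP}$ query asks whether some legal candidate passes this check. ∎

## 4. Forcing a verifier circuit

Let $V(a,x)$ be a Boolean circuit with $a\in\{0,1\}^k$ and $x\in\{0,1\}^n$, where $k,n\ge1$. Put $d=n+2$ and $\eta=1/(16(k+2))$. For a vertex $\xi\in\{0,1\}^d$, define
$$\mathrm{Box}(\xi)=\{z\in[0,1]^d:\|z-\xi\|_\infty\le\eta\}.$$

A hidden neuron is *active* at $z$ if its value there is positive. For a network $N$, let $N^z$ be the affine function obtained by replacing each ReLU active at $z$ by the identity, and every other ReLU by zero. Then $N^z(z)=N(z)$.

Given networks $N$ and $T$, call $\xi$ *matched* if $N^z(\xi)=T^z(\xi)$ for some $z\in\mathrm{Box}(\xi)$.

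**Theorem 6.** *From $V$ and a positive integer $K$ in binary, one can construct in polynomial time an inventory $W$ and a network $T$ on $d$ inputs with the following properties.*

1. *The size $m=|W|$ does not depend on $K$, and $T$ has at most $m$ parameters. All entries of $W$ and all parameters of $T$ are integer multiples of $K$.*
2. *If some $a$ satisfies $V(a,x)=1$ for all $x$, then a network using $W$ exactly once equals $T$ on $\mathbb R^d$.*
3. *For every network $N$ using $W$ at most once, there is an $a$ such that the fraction of unmatched vertices is at least $\frac14\Pr_x[V(a,x)=0]$.*

The construction has two modes. In the calibration mode, every edge of the verifier affects the output, and this forces its position. In the test mode, the verifier runs on a witness chosen by the candidate.

### 4.1 The skeleton

We may assume that $V$ consists of NOR gates, each with one or two distinct arguments, and that its output is a gate.

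The inputs are $c_1,c_2,x_1,\dots,x_n$, and we write $c=c_1+c_2$. We regard a bias as an edge from an extra vertex with constant value $1$. This vertex and the inputs are the *sources*. A *source edge* is an edge leaving a source.

We first describe a network $S$ with *nominal* weights. These depend on a large integer $\Lambda$ chosen in §4.2. There are three mode neurons:
$$s=\rho(\Lambda-2\Lambda c),\qquad q=\rho(4\Lambda c-\Lambda),\qquad r=\rho(4\Lambda c-3\Lambda).$$
Write $\mathrm{NOR}(u_1,\dots,u_l)=\rho(\Lambda^3-\Lambda^4\sum_i u_i)$. The *core* consists of the following neurons.

- For each $i\le k$, there are two neurons $A_i=\rho(\Lambda)$ and $D_i=\rho(\Lambda)$.
- For each $j\le n$, there are three *sensors*
$$X_j=\rho(\Lambda^3(2x_j-1)),\quad L_j=\rho(\Lambda^3(1-4x_j)),\quad R_j=\rho(\Lambda^3(4x_j-3)),$$
and a neuron $M_j=\mathrm{NOR}(L_j,R_j)$.
- There is a copy of $V$ made of NOR neurons, with arguments $A_i$ and $X_j$. Its output neuron is $Y$.
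- There is an *alarm* $g=\mathrm{NOR}(Y,q,M_1,\dots,M_n)$.

List the core in topological order as $v_1,\dots,v_h$. Add a *collector*
$$o=v_{h+1}=\rho\Big(-\Lambda-\Lambda\sum_{i\le h}v_i\Big).$$
Then add an edge $r\to v_i$ of weight $\Lambda^{7i}$ for every $i\le h+1$. The formulas above thus describe the core and the collector when $r=0$. The output of $S$ is $\Lambda(s+q+r+g+o)$.

Give each edge its own *label*, with three exceptions. The two edges from $c_1,c_2$ to $q$ share a label $\kappa_q$. The two edges from $c_1,c_2$ to $r$ share a label $\kappa_r$. The two edges from $c_1,c_2$ to $s$ share a label called *loose*. We name some of the other labels:

- $b_u$ is the bias of $u$;
- $e_u$ is the edge from $u$ to the output;
- $f_v$ is the edge from a core neuron $v$ to $o$;
- $t_v$ is the edge $r\to v$.

### 4.2 The actual weights

Let $m$ be $k$ plus the number of edges of $S$, counting biases. Number the labels by distinct integers $\ell\in\{1,\dots,m\}$. Put
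$$C=4m^4+1,\qquad E_\ell=\ell+\ell^2C+\ell^3C^2+\ell^4C^3+C^4,$$
$$B=K(m+1)^4,\qquad \Lambda=B^{5C^4}.$$
The *actual* weight of an edge with label $\ell$ is its nominal weight plus $B^{E_\ell}$. From now on, $S$ carries its actual weights. Note that $0<B^{E_\ell}\le\Lambda/100$ and $\Lambda\ge100m$.

Let $\lambda\in[-2\Lambda,-1.99\Lambda]$ be the actual loose weight.

- The inventory $W$ consists of all weights of $S$ and $k$ further copies of $\lambda$. These copies are also labelled loose.
- The target $T$ is $S$ with one additional edge $s\to g$ of weight $-\Lambda^4$.

All numbers have polynomial bit length, and property 1 holds.

We record two facts. The first uses that the shared labels make $s,q,r$ functions of $c$ alone.

**(M)** At every real input, $s>0$ implies $r=0$, and $\max\{s,q\}\ge1$.

Indeed, $s>0$ implies $c<0.51$. Moreover $s\ge\Lambda/3$ for $c\le1/3$, and $q\ge\Lambda/3$ for $c\ge1/3$.

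**(N)** When $r=0$, a NOR neuron is zero if some argument is at least $1$. It is at least $\Lambda^3$ if all its arguments are zero.

In $T$, the neuron $s$ acts as one more argument of the NOR neuron $g$.

### 4.3 Proof of property 2

Suppose $V(a,x)=1$ for all $x$. Form $N$ from $S$ by adding one edge of weight $\lambda$ for each $i$. This edge is $s\to A_i$ if $a_i=0$, and $s\to D_i$ if $a_i=1$. The network $N$ uses $W$ exactly once.

Where $s=0$, both $N$ and $T$ equal $S$.

Consider a real input with $s>0$. Then $r=0$, so $o=0$ in both networks. In $T$ we have $g=0$, by (M) and (N). It remains to show that $g=0$ in $N$.

This holds if $q\ge1$. It also holds if some $x_j\in[1/3,2/3]$, because then $L_j=R_j=0$ and $M_j\ge1$.

In the remaining case, $s\ge1$ by (M). So $A_i=0$ when $a_i=0$, and $A_i\ge1$ when $a_i=1$. Each $X_j$ is also either zero or at least one. By (N), the copy of $V$ evaluates $V(a,\cdot)$ correctly at some Boolean point. Hence $Y\ge1$ and $g=0$. ∎

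### 4.4 Reading short paths from one value

Call $\xi$ a *test vertex* if its coordinates $c_1,c_2$ are both zero. Otherwise call it a *calibration vertex*.

For $z\in\mathrm{Box}(\xi)$, call a source-to-output path *live* if its source has value $1$ at $\xi$ and all its hidden neurons are active at $z$. For any network $N$, the number $N^z(\xi)$ is the sum, over live paths, of the products of their weights.

We first determine the live paths of $T$.

**On the box of a test vertex,** $s\ge1$ and $q=r=g=o=0$. The only live path is $(b_s,e_s)$.

**On the box of a calibration vertex,** $s=0$ and $1\le q,r\le8\Lambda$. We claim that $0<v_i\le\Lambda^{7i+2}$ for all $i\le h+1$. By induction, the contributions to $v_i$ other than that of $r$ have total magnitude at most
$$m\Lambda^4\Lambda^{7(i-1)+2}<\Lambda^{7i}.$$
The contribution of $r$ lies between $\Lambda^{7i}$ and $16\Lambda^{7i+1}$. This proves the claim. So the live paths are exactly the paths of $S$ that avoid $s$ and start at a source of value $1$ at $\xi$.

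In neither case does a live path of $T$ use a loose edge or the additional edge $s\to g$.

Now fix any network $N$ using $W$ at most once. Its edges inherit the labels of their inventory entries. For each matched $\xi$, fix a point $z$ witnessing the match. Activity and liveness "at $\xi$" will refer to this $z$.

**Lemma 7.** *At a matched vertex, for every multiset of at most four labels, $N$ and $T$ have the same number of live paths with that multiset of labels.*

*Proof.* All nominal weights are multiples of $\Lambda$. So a path with labels $\ell_1,\dots,\ell_j$ contributes $B^{E_{\ell_1}+\dots+E_{\ell_j}}$ modulo $\Lambda$. For $j\ge5$, this is zero modulo $\Lambda$.

For $j\le4$, the exponent is less than $5C^4$. Its base-$C$ digits are the first four power sums of $\ell_1,\dots,\ell_j$, followed by $j$. By Newton's identities, these digits determine the multiset.

Each network has fewer than $(m+1)^4\le B$ paths with at most four edges, so no carries occur in base $B$. The required path counts are therefore base-$B$ digits of the common residue of $N^z(\xi)$ and $T^z(\xi)$ modulo $\Lambda$. ∎

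### 4.5 Proof of property 3

We may assume that fewer than a quarter of all vertices are unmatched, since otherwise any $a$ works. Then every set containing at least a quarter of the vertices contains a matched vertex. In particular:

- some test vertex is matched;
- some vertex with $c_1=c_2=1$ is matched;
- every source has value $1$ at some matched calibration vertex;
- any two distinct sources differ at some matched calibration vertex.

For the last statement, consider the calibration vertices where the two sources differ. They make up $1/4$ of the cube for the pair $(1,c_i)$, half of it for $(c_1,c_2)$, and $3/8$ of it for any pair involving an $x_j$.

We use Lemma 7 repeatedly, together with the fact that a source-to-output path contains exactly one source edge.

**Step 1: locating the neurons.** Work at a matched vertex with $c_1=c_2=1$.

Let $u\in\{q,r\}$. In $N$, the edge $e_u$ lies on three live two-edge paths. One uses $b_u$, and two use $\kappa_u$. If $e_u$ were a source edge, its head would have parallel edges to the output. So $e_u$ is the output edge of a hidden neuron $u'$. The edge $b_u$ and both $\kappa_u$-edges are source edges into $u'$.

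The path with labels $\{b_r,t_o,e_o\}$ shows that $e_o$ is not a source edge. The path $\{b_o,e_o\}$ then shows that $e_o$ is the output edge of a hidden neuron $o'$, and that $b_o$ is a source edge into $o'$.

Let $v$ be a core neuron. The path $\{b_r,t_v,f_v,e_o\}$ shows that $f_v$ is not a source edge. The path $\{b_v,f_v,e_o\}$ then shows that $b_v$ is a source edge into a hidden neuron $v'$, and that $f_v$ joins $v'$ to $o'$.

Define the *route* of $u$ to be $(e_u)$ for $u\in\{q,r,o\}$, and $(f_u,e_o)$ for a core neuron $u$. At every matched calibration vertex, $b_u$ followed by the route of $u$ is live in $T$, hence in $N$. So at these vertices every $u'$ is active, and the source of every $b_u$ has value $1$.

The neurons $u'$ are distinct. If $u'=v'$ with $u\ne v$, then $b_u$ followed by the route of $v$ would be live in $N$. Its labels form no path in $T$, contradicting Lemma 7.

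**Step 2: locating the edges.** Let $u\to v$ be an edge of $S$ between hidden neurons. Necessarily $u,v\ne s$. The path consisting of $b_u$, this edge, and the route of $v$ has at most four edges. By Lemma 7 and Step 1, the edge with this label joins $u'$ to $v'$ in $N$.

Likewise, the path $\{b_g,e_g\}$ shows that $e_g$ joins $g'$ to the output. For an edge $x_j\to v$ of $S$, use a matched calibration vertex with $x_j=1$. The path formed by this edge and the route of $v$ shows that its label is on a source edge into $v'$.

Now let $e$ be a bias $b_u$ with $u\ne s$, or an edge leaving some $x_j$ in $S$. At a matched calibration vertex, consider $e$ followed by the route of its head. In either network, this path is live exactly when the source of $e$ has value $1$. Thus the sources of $e$ in $N$ and in $S$ agree at every matched calibration vertex. They are therefore the same source.

We have located every inventory entry except $b_s$, $e_s$ and the $k+2$ loose entries. In particular, $N$ contains the entire core with its correct weights, biases and inputs.

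**Step 3: extracting the witness.** At a matched test vertex, $b_s$ and $e_s$ form a live path in $N$, in some order. Let $s'$ be its hidden neuron.

The neuron $s'$ is none of the neurons $u'$ of Step 1. Otherwise $b_u$ followed by the output edge of $s'$ would be live at a matched calibration vertex. There, no live path of $T$ uses $b_s$ or $e_s$.

Any further hidden neuron of $N$ has only loose incoming edges. These are negative, so the neuron vanishes on $[0,1]^d$. We may ignore such neurons.

Consider a loose edge into a core neuron $v'$. It cannot come from $o'$, since that would create a cycle. Suppose it comes from a source, from $q'$ or $r'$, or from a core neuron. Then, at a suitable matched calibration vertex, it lies on a live path of at most four edges ending with the route of $v$. This contradicts Lemma 7, because no live path of $T$ has a loose edge.

Hence every loose edge into the core comes from $s'$. Define $a_i=0$ if $N$ has an edge $s'\to A_i'$, and $a_i=1$ otherwise.

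**Step 4: running the verifier.** Let $\xi=(0,0,x)$ be any matched test vertex, with its chosen point $z$. We show that $V(a,x)=1$.

By Lemma 7, the only live path of $N$ with at most four edges has labels $\{b_s,e_s\}$. Each of $q',r',g'$ has a bias and an output edge, so all three are inactive.

The neuron $s'$ is active. Its positive incoming edge contributes between $\Lambda(1-\eta)$ and $2\Lambda$ at $z$. A loose edge into $s'$ cannot come from a source of value $1$ at $\xi$, or from an active neuron $u'$. Either case would give another live path with at most three edges. So each loose edge contributes between $-2\Lambda\eta$ and $0$. There are at most $k+2$ of them, and therefore
$$\Lambda/2\le s'(z)\le2\Lambda.$$

Consequently, an edge from $s'$ lowers the preactivation of a core neuron by an amount between $\Lambda^2/2$ and $4\Lambda^2$. Each neuron has at most one such edge. It follows that $A_i'=0$ if $a_i=0$, and $A_i'\ge1$ if $a_i=1$.

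This decrease is too small to affect the logic of the sensors and NOR neurons. Without it, each sensor has preactivation of magnitude at least $\Lambda^3/2$ on $\mathrm{Box}(\xi)$, and each NOR neuron has bias at least $\Lambda^3$. Thus:

- $X_j'=0$ if $x_j=0$, and $X_j'\ge1$ if $x_j=1$;
- one of $L_j',R_j'$ is at least $1$, so $M_j'=0$;
- a NOR neuron is zero if some argument is at least $1$, and is at least $1$ if all its arguments are zero.

If $V(a,x)=0$, then $Y'=0$. All arguments of $g'$ are then zero, so $g'$ is active. This is a contradiction.

Every test vertex $(0,0,x)$ with $V(a,x)=0$ is therefore unmatched. This proves property 3 and completes the proof of Theorem 6. ∎

## 5. Proof of Theorem 2

Each reduction applies Theorem 6 with cap $m$. Property 2 supplies an exactly-once network, and property 3 covers all at-most-once networks. So each reduction works under both rules.

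### (a) Full-space synthesis

Membership in $\Sigma_2^{\mathsf P}$ is [1, Theorem 5.2]. For hardness, reduce from the $\Sigma_2^{\mathsf P}$-complete problem of deciding $\exists a\,\forall x\;V(a,x)=1$. Take $K=1$.

If the sentence is true, property 2 gives a network equal to $T$. Conversely, if $N=T$, then every vertex $\xi$ is matched, with $z=\xi$. Property 3 then shows that the sentence is true. ∎

### (b) Clipped risk

For membership, Merlin sends a legal network. Arthur averages the clipped loss over $O(\delta^{-2})$ independent uniform inputs and compares the result with $\tau+\delta/2$. By Hoeffding's inequality, he errs with probability at most $1/3$.

For hardness, we use that $\mathsf{MA}$ protocols can be given perfect completeness [5, 6]. The transformation works input by input, so it applies to promise problems. Thus every promise-$\mathsf{MA}$ problem reduces to distinguishing the following two cases for a circuit $V$:
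$$\exists a\,\forall x\;V(a,x)=1,\qquad\text{or}\qquad \forall a\;\Pr_x[V(a,x)=0]\ge\tfrac12.$$

Apply Theorem 6 with $K=1$. In the first case, some candidate has risk zero. In the second, every candidate leaves at least $1/8$ of the vertices unmatched. At an unmatched vertex $\xi$, the values $N(\xi)$ and $T(\xi)$ are distinct integers, so the clipped loss is one. Every candidate therefore has clipped risk at least $1/8$. ∎

### (c) Gaussian risk

**Hardness.** Again reduce from $\exists a\,\forall x\;V(a,x)=1$. The standard normal density exceeds $1/5$ on $[0,1]$. So each box has Gaussian measure at least $\mu=(\eta/5)^d$. Since $m$ does not depend on $K$, we may choose
$$\theta=\lceil2\cdot4^m/\mu\rceil+\lceil\tau'\rceil,\qquad K=\theta^2.$$
These integers have polynomial bit length. If the sentence is true, some candidate has risk zero.

Suppose the sentence is false, and let $N$ be any candidate. By property 3, some vertex $\xi$ is unmatched. For every $z\in\mathrm{Box}(\xi)$, the affine function $N^z-T^z$ is then nonzero, and its coefficients lie in $K\mathbb Z$. At most $4^m$ such functions occur, since each network has at most $m$ hidden neurons.

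Let $Z$ be a standard Gaussian vector. Every nonzero affine function $\ell$ with coefficients in $K\mathbb Z$ satisfies
$$\Pr[\,|\ell(Z)|<\theta\,]\le\theta/K=1/\theta.$$
Indeed, $\ell(Z)$ is either a constant of magnitude at least $K$, or a normal variable with standard deviation at least $K$.

By a union bound, $|N-T|\ge\theta$ on a set of measure at least $\mu-4^m/\theta\ge\mu/2$. The risk is therefore at least $\theta^2\mu/2\ge\theta\ge\tau'$.

**Membership.** We use the following discretization, established in the proof of [1, Proposition 9.3]. Given an instance, a legal candidate $N$ and a rational $\delta>0$, one can compute in polynomial time a rational $D>0$ and a circuit deciding a set $S_N\subseteq\{0,1\}^b$ such that
$$\big|D\,2^{-b}|S_N|-\mathbb E(N-T)^2\big|\le\delta/4.$$

Take $\delta=\tau'-\tau$, and put
$$\gamma=\frac{\tau'-\delta/4}{\tau+\delta/4}>1,\qquad \kappa=\min\Big\{2^b,\ \big\lfloor(\tau+\delta/4)2^b/D\big\rfloor\Big\}.$$
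Risk at most $\tau$ implies $|S_N|\le\kappa$. Risk at least $\tau'$ implies that $S_N$ is nonempty and $|S_N|\ge\gamma\kappa$. If $\kappa=0$, it suffices to check that $S_N$ is empty, which is a $\mathsf{coNP}$ condition.

Otherwise we use Sipser's hashing argument [7]. Choose a polynomially bounded $t$ with $\gamma^t>4(tb+1)$. Let $l$ be the least integer with $2^{l-1}\ge\kappa^t$. Then $l\le tb+1$ and $2^l<4\kappa^t$, so $l2^l<(\gamma\kappa)^t$.

Say that linear maps $H_1,\dots,H_l:\mathbb F_2^{tb}\to\mathbb F_2^l$ *separate* the Cartesian power $S_N^t$ if, for every $y\in S_N^t$, some $H_i$ gives $y$ a value that it gives to no other element of $S_N^t$. This is a $\mathsf{coNP}$ condition: a failure is witnessed by $y$ and $l$ colliding elements.

If $|S_N|\le\kappa$, independent uniformly random linear maps fail for a given $y$ with probability at most $2^{-l}$. Since $|S_N^t|\le2^{l-1}$, separating maps exist. Conversely, separating maps force $|S_N|^t\le l2^l<(\gamma\kappa)^t$.

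Guessing a legal $N$ together with the maps, and checking separation universally, therefore gives the required $\Sigma_2^{\mathsf P}$ language. ∎
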